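\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\begin{center}
\Large
Strongly resolvable designs beyond prime powers
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A strongly resolvable 2-design is a quasi-symmetric 2-design whose block graph is a complete multipartite graph $K_{m\times n}$. In all the published examples, $n$ is a prime power and $m\equiv n+1 \pmod{n^2}$. We prove that neither restriction is necessary. For every positive integer $d$, we construct infinitely many strongly resolvable 2-designs in which $n$ is a multiple of $d$ and $m\not\equiv n+1\pmod{n^2}$. This disproves a conjecture of Bagchi. These parameters cannot be obtained from affine resolvable designs by the construction of Shrikhande and Raghavarao.
\end{abstract}

\section{\textbf{Introduction}}

A 2-design on $v$ points with block size $k$ is \textbf{quasi-symmetric} if the size of the intersection of two blocks takes exactly two values $\lambda_1<\lambda_2$. Its \textbf{block graph} joins two blocks when they share $\lambda_2$ points. The design is \textbf{strongly resolvable} if this graph is $K_{m\times n}$, the complete multipartite graph with $m$ parts of size $n$. In that case $v=m(n-1)+1$. If also $\lambda_1=0$, the design is \textbf{affine resolvable}. See \cite{Hughes} and \cite{Survey} for the basic theory.

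Which graphs $K_{m\times n}$ occur as block graphs? Bagchi \cite{Bagchi} classified the feasible parameters and gave restrictions of Bruck-Ryser type. On the side of existence, he records only one source of examples, due to Shrikhande and Raghavarao \cite{SR}:
\medskip

\textbf{Theorem 1.1}

An affine resolvable 2-design with block graph $K_{m\times n}$, together with a symmetric 2-design on $n$ points, yields a strongly resolvable 2-design with the same block graph.
\medskip

Affine resolvable designs satisfy $m\equiv n+1\pmod{n^2}$, and they are known only for prime powers $n$. Thus all these examples have both properties. In \cite[Section 4]{Bagchi}, Bagchi conjectured that the congruence holds for every strongly resolvable design. He also pointed out that the necessity of the prime power condition would imply the prime power conjecture for projective planes. We show that both conditions can fail.
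\medskip

\textbf{Theorem 1.2}

Let $d$ be a positive integer. There are infinitely many multiples $Q$ of $6d$ with the following property. For $n=Q^2$ and some $m\geq 2$, there is a quasi-symmetric 2-design with block graph $K_{m\times n}$ and parameters
\begin{equation}\label{par}
v=m(n-1)+1,\quad k=\frac{Q-1}{2Q}\,v,\quad \lambda_1=\frac{Q-2}{4Q}\,v,\quad \lambda_2=\frac{(Q-1)^2}{4Q^2}\,v,
\end{equation}
such that $v/n$ is an integer divisible by no odd prime factor of $n$.
\medskip

The congruence $m\equiv n+1\pmod{n^2}$ implies that $n^2$ divides $v$. So each of these designs is a counterexample to the conjecture, and none has the block graph of an affine resolvable design. The designs are extremely large. They have $\lambda_1>0$, so the prime power problem for affine resolvable designs is not settled here.

In Section 2 we reduce the theorem to splitting the space of mean zero functions on a finite set into subspaces called tiles. Almost all of a tile may be chosen very freely (Lemma 2.3). We also show how a conference matrix replicates a system of subspaces (Lemma 2.4). Section 3 contains three auxiliary constructions.

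Section 4 is the heart of the paper. Replication multiplies the point set by a new factor, and leaves the functions on that factor unused. We absorb these functions into additional tiles. Each round makes room for a larger factor in the next round. In Section 5, after a bounded number of rounds, Linnik's theorem supplies factors which make the total dimension a multiple of $n-1$.

Several ingredients are classical. The proof of Lemma 2.3 iterates the construction of Bush-type Hadamard matrices (Wallis \cite{Wallis}, Kharaghani \cite{Khar}). Lemma 2.4 uses the standard generalized conference matrix (see \cite{JK}), with its diagonal filled in the manner of Paley \cite{Paley}. Lemma 3.1 follows Craigen's method \cite{Craigen}, and Lemma 3.3 is an instance of Wilson's cyclotomic method \cite{Wilson}.

\section{\textbf{Orthogonal systems of signs}}

For a finite set $X$, let $L(X)$ be the space of real functions on $X$, with the mean of the product as inner product. Let $L_0(X)$ be the subspace of functions of mean zero. Functions on $X$ are also regarded as functions on any product $X\times Y$. The symbols $\oplus,\ominus$ denote orthogonal sums and complements. We write $UV$ for the span of all products of an element of $U$ and an element of $V$. A \textbf{sign} is a function with values $\pm1$.

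A map $\gamma$ from $X$ onto a finite set is \textbf{uniform} if its fibres have equal size. We write $|\gamma|$ for its number of values, $C(\gamma)$ for the space of functions of $\gamma$, and $C_0(\gamma)=C(\gamma)\cap L_0(X)$. Several maps are \textbf{independent} if together they form a uniform map onto the product of their ranges.

A \textbf{$\gamma$-space} is an orthogonal sum of spaces $\varepsilon C(\gamma)$, with each $\varepsilon$ a sign. These spaces are its \textbf{summands}. A space is \textbf{flat} if it has an orthogonal basis of signs. A \textbf{Hadamard order} is the order of a Hadamard matrix. All powers of $2$ are Hadamard orders, and so are products of Hadamard orders.
\medskip

\textbf{Lemma 2.1}

Let $\gamma,\delta$ be uniform maps such that $\delta$ is a function of $\gamma$ and $|\gamma|/|\delta|$ is a Hadamard order. Then $C(\gamma)\ominus C(\delta)$ is a $\delta$-space. Hence every $\gamma$-space is a $\delta$-space.
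\medskip

\textbf{Proof} : Identify $\gamma$ with a pair $(\delta,\delta')$ of independent maps. Use the non-constant rows of a normalized Hadamard matrix, read as functions of $\delta'$, as the signs. $\Box$
\medskip

We shall use this lemma without further mention. Taking $\delta$ constant shows that $C(\gamma)$ and $C_0(\gamma)$ are flat when $|\gamma|$ is a Hadamard order.

A \textbf{Menon family} of order $Q$ is a set of $Q^2$ pairwise orthogonal signs whose sum is the constant $Q$. The functions of mean zero in its span form a \textbf{tile} of order $Q$. A tile has dimension $Q^2-1$.
\medskip

\textbf{Lemma 2.2}

Let $Q>2$, $n=Q^2$ and $m\geq2$. If $L_0(X)$ is an orthogonal sum of $m$ tiles of order $Q$, then $X$ is the point set of a quasi-symmetric 2-design with block graph $K_{m\times n}$ and parameters (\ref{par}).
\medskip

\textbf{Proof} : Take as blocks the sets $\{f=-1\}$, where $f$ runs over the $m$ Menon families. Each $f$ has mean $1/Q$. Two of these signs have inner product $0$ if they are in the same family, and $1/Q^2$ otherwise. This gives (\ref{par}) and the block graph.

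Adding the projections onto the spans of the families, we get $\sum_f f(x)f(x')=m-1$ for $x\neq x'$. Also $\sum_f f(x)=mQ$. So the number $\frac14\sum_f(1-f(x))(1-f(x'))$ of blocks through two distinct points is constant. $\Box$
\medskip

\textbf{Lemma 2.3}

Let $M,h$ be Hadamard orders. Let $\beta,\alpha,\eta$ be independent maps with $2,M,h$ values respectively. Then any orthogonal sum of

(a) $C_0(\beta,\alpha,\eta)$,

(b) a $(\beta,\alpha,\eta)$-space with $h-1$ summands,

(c) a $(\beta,\alpha)$-space with $(M-1)h^2$ summands, and

(d) a $\beta$-space with $M^2h^2$ summands

\noindent is a tile of order $2Mh$.
\medskip

\textbf{Proof} : Let $\gamma$ be uniform onto $\mathbb{Z}_s$. Let $H$ be a Hadamard matrix indexed by $\mathbb{Z}_s$, with column $0$ all ones. Suppose the signs $\varepsilon_{ij}$ ($1\leq i\leq u^2$, $j\in\mathbb{Z}_s$) are orthogonal on each fibre of $\gamma$, and $\sum_i\varepsilon_{i0}=u$. For $a,a'\in\mathbb{Z}_s$, define a sign $f_{iaa'}$ by
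$$f_{iaa'}=H(a',j)\,\varepsilon_{ij}\quad\text{on the fibre }\gamma=a+j .$$
These $u^2s^2$ signs are orthogonal, and their sum is $us$. So they form a Menon family of order $us$ spanning $\bigoplus\varepsilon_{ij}C(\gamma)$.

Apply this first on each fibre of $(\beta,\alpha)$, with $\gamma=\eta$, $u=1$, $\varepsilon_{10}=1$ and the signs from (b). Apply it next on each fibre of $\beta$, with $\gamma=\alpha$, the signs just obtained as the $\varepsilon_{i0}$, and the signs from (c). Finally apply it with $\gamma=\beta$ and the signs from (d). $\Box$
\medskip

Let $p\equiv1\pmod{2N}$ be a prime, and put $\Lambda=\mathbb{F}_p\cup\{\infty\}$. For distinct $u,w\in\Lambda$, let $c(u,w)\in\mathbb{Z}_N$ be the discrete logarithm of $u-w$, or $0$ if one of $u,w$ is $\infty$. Since $-1$ is an $N$th power, $c(u,w)=c(w,u)$. For $u\neq u'$, the differences $c(u,w)-c(u',w)$ with $w\neq u,u'$ are the logarithms of all the elements of $\mathbb{F}_p^{\times}$. So they are equidistributed in $\mathbb{Z}_N$.

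Let $\pi$ be a permutation of a finite set $\Omega$ and $\theta$ a sign on $\Omega$. Define the orthogonal operator $R\phi=\theta\cdot(\phi\circ\pi)$ on $L(\Omega)$, and suppose $R^N=1$. For uniform maps $z,z'$ from $X$ onto $\Omega$ and $u\in\Lambda$, define uniform maps on $X\times\Lambda$ by
$$z_u=\begin{cases}\pi^{c(u,w)}z&\text{if }w\neq u,\\ z'&\text{if }w=u,\end{cases}\qquad
z'_u=\begin{cases}\pi^{-c(u,w)}z'&\text{if }w\neq u,\\ z&\text{if }w=u.\end{cases}$$
Here $w$ is the coordinate in $\Lambda$. For $V\subseteq L(\Omega)$, put $V(z)=\{\phi\circ z:\phi\in V\}$.
\medskip

\textbf{Lemma 2.4}

Let $V$ be an $R$-invariant subspace with no non-zero fixed vector. Let $\varepsilon,\varepsilon'$ be signs on $X$ such that $\varepsilon V(z)\perp\varepsilon'V(z')$. Then there are signs $\varepsilon_u,\varepsilon_u'$ such that
$$\big(\varepsilon V(z)\oplus\varepsilon'V(z')\big)\otimes L(\Lambda)=\bigoplus_{u\in\Lambda}\big(\varepsilon_uV(z_u)\oplus\varepsilon_u'V(z'_u)\big).$$

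\textbf{Proof} : For $\phi\in V$ put
$$A_u\phi=\begin{cases}\varepsilon\,(R^{c(u,w)}\phi)(z)&\text{if }w\neq u,\\ \varepsilon'\phi(z')&\text{if }w=u,\end{cases}\qquad
B_u\phi=\begin{cases}\varepsilon'(R^{-c(u,w)}\phi)(z')&\text{if }w\neq u,\\ -\varepsilon\,\phi(z)&\text{if }w=u.\end{cases}$$
These are isometries of the form $\phi\mapsto\varepsilon_u\phi(z_u)$ and $\phi\mapsto\varepsilon'_u\phi(z'_u)$.

Let $u\neq u'$. Since $\sum_{c\in\mathbb{Z}_N}R^c=0$ on $V$, equidistribution gives $A_uV\perp A_{u'}V$ and $B_uV\perp B_{u'}V$. Only $w=u$ and $w=u'$ contribute to $(p+1)\langle A_u\phi,B_{u'}\phi'\rangle$. Their contributions are $\langle R^{c(u',u)}\phi,\phi'\rangle$ and $-\langle R^{c(u,u')}\phi,\phi'\rangle$, which cancel. Also, $A_u\phi$ and $B_u\phi'$ are orthogonal for each fixed $w$. A comparison of dimensions completes the proof. $\Box$
\medskip

We use this lemma in two ways. In the \textbf{plain case}, $\theta=\varepsilon=\varepsilon'=1$. Then $\varepsilon_u=1$, and $\varepsilon_u'=-1$ exactly where $w=u$. In the \textbf{signed case}, $V=L(\Omega)$, the cycles of $\pi$ have a common length $l$ dividing $N/2$, and $\theta=-1$ at exactly one point of each cycle. Then $R^l=-1$, so the hypotheses on $R$ hold.

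\section{\textbf{Three auxiliary constructions}}

\textbf{Lemma 3.1}

For odd $q$, there is a Hadamard matrix of order $2^tq$ with $t=o(\log q)$ as $q\to\infty$.
\medskip

\textbf{Proof} : A Golay pair of length $l$ is a pair of polynomials $A,B$ of degree $l-1$ with coefficients $\pm1$ such that $A(x)A(x^{-1})+B(x)B(x^{-1})=2l$. Such pairs exist for all lengths $2^a10^{a'}$ (\cite{Turyn}). Since $\log10/\log2$ is irrational, the ratio of consecutive lengths of this form tends to $1$. So the greedy algorithm writes $(q-1)/2=l_1+\cdots+l_s$ as a sum of $s=o(\log q)$ such lengths.

Partition $\{1,\ldots,(q-1)/2\}$ into intervals $I_i$ of lengths $l_i$. Let $A_i,B_i$ be circulants of order $q$ carrying the two members of a Golay pair on $I_i$ and $-I_i$ respectively. Put $P_{i,\pm}=A_i\pm B_i$ for $i\geq1$, and $P_{0,\pm}=I$. Then $\sum_jP_jP_j^{\top}=2qI$, where $j$ runs over the $2s+2$ pairs $(i,\pm)$.

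Let $E_j$ be exterior multiplication by the $j$th basis vector in the exterior algebra of $\mathbb{R}^{2s+2}$. Then $E_jE_{j'}+E_{j'}E_j=0$ and $E_jE_{j'}^{\top}+E_{j'}^{\top}E_j=\delta_{jj'}I$. Since circulants commute, the symmetric matrix
$$W=\sum_j(E_j\otimes P_j+E_j^{\top}\otimes P_j^{\top})$$
satisfies $W^2=2qI$.

The block columns of $W$ are indexed by sets of indices $j$. Split them into two halves by the parity of the number of indices $(i,-)$. In each half, every block row has exactly one non-zero block for each $i$, and the supports of these blocks partition $\mathbb{Z}_q$. So if $H$ is a Hadamard matrix of order $2^{2s+1}$, then $W\cdot(\mathrm{diag}(H,H)\otimes I_q)$ is a Hadamard matrix of order $4^{s+1}q$. $\Box$
\medskip

Call a Hadamard order $h$ \textbf{$\rho$-good} if some set $\Pi$ of size $h^2$ carries pairwise independent maps $\eta_1,\ldots,\eta_\rho$, each with $h$ values, and an orthogonal basis of signs for $L(\Pi)$ containing $1$ and a basis of every $C(\eta_i)$. Tensor products show that a product of $\rho$-good numbers is $\rho$-good.
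\medskip

\textbf{Lemma 3.2}

Fix $\rho$. If $q$ is a sufficiently large odd prime power and $s\geq q^{3/5}$ is a power of $2$, then $qs$ is $\rho$-good.
\medskip

\textbf{Proof} : By Lemma 3.1, we may write $s=s_1s_2$, where $qs_1$ is a Hadamard order and $\rho\leq s_1\leq q^{1/100}$. Let $y_1,\ldots,y_{q+1}$ be pairwise non-proportional linear forms on $Y=\mathbb{F}_q^2$. Thus $L_0(Y)=\bigoplus C_0(y_i)$. For $j=1,2$, let $Z_j$ be a group with character group $\mathbb{F}_{s_j}^2$. Choose $\rho$ lines through the origin in each character group, and let $\zeta_{ji}$ be the quotient map of $Z_j$ dual to the $i$th line. Put
$$\Pi_1=Y\times Z_1,\quad \Pi=\Pi_1\times Z_2,\quad \eta_i=(y_i,\zeta_{1i},\zeta_{2i})\quad(i\leq\rho).$$
These maps are pairwise independent, and each $C_0(\eta_i)$ is flat. It suffices to prove that the complement of $\sum C(\eta_i)$ is flat.

Split this complement according to the characters $\chi$ of $Z_2$. For $\chi\neq1$, the corresponding part is $\chi L(\Pi_1)$ or $\chi\,(L(\Pi_1)\ominus C(y_i,\zeta_{1i}))$. Both are flat. For $\chi=1$, it is spanned by some characters of $Z_1$ and the spaces $C_0(y_i)U_i$, $1\leq i\leq q+1$. Here $U_i=L(Z_1)\ominus C(\zeta_{1i})$ if $i\leq\rho$, and $U_i=L(Z_1)$ otherwise.

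Since $s_1^2((q+1)s_1^2+\rho s_2)<s_2^2$, we may greedily choose $q+1$ groups of characters of $Z_2$, each of order $s_1^2$, which meet one another and the chosen lines trivially. Let the $i$th group span $C(\xi,\xi')$, where $\xi,\xi'$ are independent quotient maps with $s_1$ values each. Let $y'$ be one of the forms other than $y_i$. Then $C_0(y_i)U_i\oplus L(\Pi_1)C_0(\xi)C(\xi')$ is the orthogonal sum of
$$U_i\,C_0(y_i,\xi),\qquad (L(Z_1)\ominus U_i)\,C(y_i)\,C_0(\xi),\qquad L(Z_1)C(y_i)\,C_0(\xi)\,C_0(y',\xi').$$
The middle space is zero or $C(y_i,\zeta_{1i})C_0(\xi)$. So all three are tensor products of flat spaces. Different $i$ use different parts $\chi L(\Pi_1)$, and the result follows. $\Box$
\medskip

\textbf{Lemma 3.3}

Let $W$ be a finite vector space over $\mathbb{F}_2$, and let $\Sigma\subseteq W\setminus\{0\}$ have odd size. For arbitrarily large finite fields $F$ of characteristic $2$, there are injective $\mathbb{F}_2$-linear maps $\phi_1,\phi_2,\ldots$ from $W$ to $F$ such that the sets $\phi_i(\Sigma)$ partition $F\setminus\{0\}$, and $\phi_i(W)\cap\phi_{i+1}(W)=0$ for all $i$.
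\medskip

\textbf{Proof} : Put $s=|\Sigma|$. Take $F$ large with $|F|\equiv1\pmod s$, and let $\psi$ be a character of $F^{\times}$ of order $s$. Fix an injective linear map $a':W\to F$. Choose a linear map $a:W\to F$ such that the ratios $a(w)/a'(w)$, $w\neq0$, are distinct. This only requires avoiding boundedly many hyperplanes.

By Weil's bound \cite[Theorem 5.41]{LN}, there are $|F|/s^s+O(\sqrt{|F|})$ elements $x\in F$ for which the numbers $\psi(a(w)+xa'(w))$, $w\in\Sigma$, are the $s$th roots of unity in a prescribed order. For all but boundedly many $x$, the map $\phi=a+xa'$ is injective. Then $\phi(\Sigma)$ is a transversal of $\ker\psi$. Take a generator $\omega$ of $\ker\psi$ which is not a ratio of two elements of $\phi(W)$, and put $\phi_i=\omega^i\phi$ for $1\leq i\leq|\ker\psi|$. $\Box$

\section{\textbf{Networks}}

Fix positive integers $J,K_0$, and powers of two $g_0\geq4$ and $M$. Put $g_{i+1}=g_i^5/8$ and $K_{i+1}=5K_i$. Let $h$ be a Hadamard order, and put
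$$Q=2Mh,\qquad n=Q^2,\qquad N=g_JQ .$$
Throughout this section, $h$ is sufficiently large in terms of the constants involved. The word \emph{bounded} means bounded independently of $h$.
\medskip

\textbf{Definition 4.1} : A \textbf{site} of grade $i$ on $X$ has the following data: a uniform map $\gamma$ with $g_i$ values, a sign $e\in C_0(\gamma)$, and $K_i$ pairs of maps $(\alpha,\eta)$ with $|\alpha|=M$, $|\eta|=h$. For each pair, $\gamma,\alpha,\eta$ are independent. Also, $\gamma$ and all the maps $\alpha$ are independent, and $\hat\gamma$ denotes their tuple. The site itself is an orthogonal sum of

(a) the space $C_0(\gamma)$;

(b) one \textbf{kit} for each pair $(\alpha,\eta)$, namely the orthogonal sum of $C(\gamma)C_0(\alpha,\eta)$ and a $(\gamma,\alpha,\eta)$-space with $h$ summands;

(c) a \textbf{remainder}, which is an orthogonal sum of an $e$-space and of spaces $\varepsilon C_0(\gamma)$, with each $\varepsilon$ a sign;

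(d) a \textbf{reserve}, which is a $\hat\gamma$-space.

\noindent The sum of (a), (b) and (c) is the \textbf{small part} of the site. A \textbf{link} between two sites is a $(\hat\gamma,\hat\gamma')$-space, where their tuples $\hat\gamma,\hat\gamma'$ are required to be independent.
\medskip

Each site will finally be cut into a bounded number of tiles. A link can be shared between its two ends, which lets us adjust their dimensions.
\medskip

\textbf{Definition 4.2} : A \textbf{network} of grade $i$ on $X$ is an orthogonal decomposition of $L_0(X)$ into sites of grade $i$ and links, forming a connected graph. Each reserve has dimension at least $10n$, and each link has dimension at least $4n$. Each link is directed away from one end, its \textbf{owner}. It carries a \textbf{flow}, which is a non-negative multiple of $4$ not exceeding its dimension.

The \textbf{load} of a site is its dimension, plus the dimensions of the links it owns, plus its inflow, minus its outflow. A site is \textbf{balanced} if $n-1$ divides its load. We require all sites to be balanced, apart from one designated \textbf{exceptional} site.

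The network has \textbf{bounds} $(A,B)$ if, at each site, the inflow and the dimensions of the reserve and the owned links add up to at most $An$, and the small part has dimension at most $BMh^2$.
\medskip

The loads add up to $|X|-1$. Since $n-1$ is odd, the multiples of $4$ in $[0,4n)$ represent every residue modulo $n-1$. So the imbalance at one end of a path can be moved to the other end, by resetting the flows along the path to values less than $4n$. This raises each inflow by at most $8n$.
\medskip

\textbf{Lemma 4.3}

Put $B_0=2K_Jg_J$, and suppose $M\geq B_0$. There are an integer $\rho$ and a power of two $D\geq2g_J$, independent of $h$, with the following property. If $h$ is $\rho$-good, then a set of size $Dn$ carries a network of grade $J$ with bounds $(60,B_0)$.
\medskip

\textbf{Proof} : Let $W$ be the direct sum of binary vector spaces $G$, $A_j$ and $\langle w_j\rangle$ ($1\leq j\leq K_J$), of sizes $g_J$, $M$ and $2$ respectively. Put
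$$\Sigma=(G\setminus\{0\})\cup\bigcup_j\big((A_j\setminus\{0\})+G\big)\cup\bigcup_j(w_j+A_j+G).$$
Then $|\Sigma|$ is odd and less than $B_0M$. Take $F$ and the maps $\phi_i$ from Lemma 3.3. Let $Z$ be a group with character group $(F,+)$. Let $E$ be an elementary abelian $2$-group with $100M^2\leq|E||\Sigma|<200M^2$, so that $|E|\geq100$. Put $D=|F||E|/(4M^2)$, taking $F$ so large that $D\geq2g_J$.

There will be one site for each $\phi_i$. Its maps $\gamma$ and $\alpha_j$ are the quotient maps of $Z$ dual to $\phi_i(G)$ and $\phi_i(A_j)$, and $e$ is any non-trivial character in $\phi_i(G)$. Let $\rho$ be the total number of kits. Take $\Pi$ as in the definition of a $\rho$-good number, and give each kit its own map $\eta$. Put $X=\Pi\times Z\times E$.

To the $i$th site give $L(\Pi)\chi$ for all $\chi\in\phi_i(\Sigma)$, and the spaces $C_0(\eta)$ of its kits. To the first site also give the complement of $\bigoplus C_0(\eta)$ in $L_0(\Pi)$. This divides $L_0(\Pi\times Z)$ into shares of dimension at most $B_0Mh^2$.

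Each share contains $C_0(\gamma)$ and the kits. Here the coset $w_j+A_j+G$ supplies the $(\gamma,\alpha_j,\eta)$-space with $h$ summands. The given basis of signs of $L(\Pi)$ shows that the rest of the share is a sum of spaces $\varepsilon C(\gamma)$ and $\varepsilon C_0(\gamma)$. So it is a remainder.

Finally, $L(\Pi)L(Z)L_0(E)$ is an orthogonal sum of $h^2(|E|-1)$ spaces $\varepsilon L(Z)$. Share these as evenly as possible. Each site receives a dimension between $20n$ and $51n$. Each site but the last uses between $4n$ and $5n$ of this as a link to the next site. The rest is its reserve. Choose flows less than $4n$ along this path so that all sites but the last are balanced. $\Box$
\medskip

Let $T=\{\pm1\}^4$, with coordinates $\tau,\tau_1,\tau_2,\tau_3$. Let $p\equiv1\pmod{2N}$ be a prime, and let $\Lambda$ be as in Section 2.
\medskip

\textbf{Lemma 4.4}

Suppose $X$ carries a network of grade $i+1\leq J$. Then $L_0(X)\otimes L(T\times\Lambda)$ is an orthogonal sum of \textbf{copies}, indexed by $a=1,\ldots,2(p+1)$. The $a$th copy has a site $S^a$ of grade $i$ for each old site $S$, and a corresponding link for each old link. Each small part, reserve and link has exactly $8$ times its old dimension.

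Moreover, $L(T\times\Lambda)=\bigoplus_aP_a$, where each $P_a$ has an orthogonal basis of $8$ signs, and the basis of $P_1$ contains $1$. For each old site $S$ there are data for a further site of grade $i$ on $X$, with maps $\kappa,\hat\kappa$ in place of $\gamma,\hat\gamma$, and an orthogonal sum $U$ of $C_0(\kappa)$ and $K_i$ kits for these data, such that for every $a$:

(1) $UP_aC(e_a)$ is a sum of summands of the $e_a$-space in the remainder of $S^a$, and is an orthogonal sum of $16$ multiples of $U$ by signs;

(2) $\hat\gamma_a,\hat\kappa$ are independent, and the reserve of $S^a$ is a $(\hat\gamma_a,\hat\kappa)$-space.

\noindent Here $e_a,\hat\gamma_a$ belong to $S^a$.
\medskip

\textbf{Proof} : We index the copies by $a=(u,y)\in\Lambda\times\{0,1\}$. Put $g=g_i$. For an old site, choose coordinates $\gamma=(e,x_0,x_0',x_1,x_1',\kappa)$, where $\kappa$ has $g$ values and the four middle coordinates have $g/2$ values each. Put
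$$(e^+,e^-)=(e,e\tau)\ \text{ if }y=0,\qquad (e^+,e^-)=(e\tau,-e)\ \text{ if }y=1 .$$
Regard $\gamma^+=(e^+,x_y)$ and $\gamma^-=(e^-,x_y')$ as maps onto $\mathbb{Z}_g$, with $(-1)^{\gamma^\pm}=e^\pm$.

Set $K_i$ of the kits aside. Assign $2K_i$ kits to each value of $y$, and group them in pairs. For such a pair, with maps $(\alpha,\eta)$ and $(\alpha',\eta')$, regard $(\gamma^+,\alpha,\eta)$ as a map onto $\mathbb{Z}_{gMh}$ whose reductions modulo $gM$ and $g$ are $(\gamma^+,\alpha)$ and $\gamma^+$. Do the same with $(\gamma^-,\alpha',\eta')$. The data of $S^a$ are
$$(\gamma_a,\alpha_a,\eta_a)=\begin{cases}(\gamma^+,\alpha,\eta)+c(u,w)&\text{if }w\neq u,\\ (\gamma^-,\alpha',\eta')&\text{if }w=u,\end{cases}\qquad e_a=(-1)^{\gamma_a}.$$

We apply Lemma 2.4 on $X\times T$ to the constituents of the network in turn. Except in the first application in Step 4, the map $z$ has a first coordinate made from $\gamma^+$ and a second made from $\gamma^-$. In $z'$ these roles are interchanged, and $\pi$ adds $1$ to the first coordinate and subtracts $1$ from the second. Thus $\gamma_a$, or its parity $e_a$, is read off from the first coordinate of $z_u$ and from the second coordinate of $z'_u$.
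\smallskip

\emph{Step 1: reserves and links.} Let $\varepsilon C(\hat\gamma)$ be a summand of a reserve. Write $(\hat\gamma,\tau)$ as
$$z=\big((\gamma^+,(\alpha)),\,(\gamma^-,(\alpha')),\,\zeta\big).$$
Here $\alpha,\alpha'$ run over the pairs assigned to $y$, and $\zeta$ collects the other coordinates. Let $z'$ be $z$ with the first two entries interchanged. The permutation $\pi$ adds $1$ to every $(\gamma^+,\alpha)$, subtracts $1$ from every $(\gamma^-,\alpha')$, and fixes $\zeta$.

Use the signed case twice, with the pairs of signs $(\varepsilon\tau_1^j\tau_3^y,\ \varepsilon\tau_1^j\tau_3^y\tau_2)$ for $j=0,1$. As $y$ varies, this decomposes $\varepsilon C(\hat\gamma)\otimes L(T\times\Lambda)$. The independent maps $\hat\gamma_a,\zeta$ are functions of $z_u$, and also of $z'_u$. So copy $a$ receives a $(\hat\gamma_a,\zeta)$-space.

For a link, do the same with the coordinates of both ends at once. The only relation between these coordinates is that $e^+e^-$ is the same at both ends. Both $\pi$ and the interchange preserve it. The two new tuples $\hat\gamma_a$ are independent for each fixed $w$, so we obtain a link.
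\smallskip

\emph{Step 2: $e$-spaces.} For a summand $\varepsilon C(e)$, take $z=(e^+,e^-,\tau_1)$ and $z'=(e^-,e^+,\tau_1)$. Let $\pi$ negate all three coordinates, and let $\theta$ be the third coordinate. Use the signed case with the signs $\varepsilon\tau_3^y$ and $\varepsilon\tau_3^y\tau_2$.

Since $e^+e^-=\pm\tau$, copy $a$ receives $\varepsilon P_aC(e_a)$. Here $P_a\subseteq L(T\times\Lambda)$ is the space obtained by the same construction with $\varepsilon=1$, and with $V$ consisting of the functions of $(e^+e^-,\tau_1)$. It does not depend on the site. It has a basis of $8$ orthogonal signs, and $\bigoplus P_a=L(T\times\Lambda)$ by Lemma 2.4. These conclusions persist if all the $P_a$ are multiplied by one sign on $T\times\Lambda$. So we may assume that the basis of $P_1$ contains $1$.
\smallskip

\emph{Step 3: paired kits.} For a pair assigned to $y$, take
$$z=((\gamma^+,\alpha,\eta),\gamma^-,\zeta),\qquad z'=((\gamma^-,\alpha',\eta'),\gamma^+,\zeta).$$
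Now $\zeta$ collects $\tau_1,\tau_2,\tau_3$ and the other coordinates of $\gamma$, and is fixed by $\pi$. Use the plain case, with $V$ the space of functions whose average over $(\alpha,\eta)$ vanishes. There is no fixed vector, since $\pi^g$ permutes the values of $(\alpha,\eta)$ in one cycle and fixes everything else. Next, match the $h$ summands of one kit with those of the other, and use the signed case on each matched pair.

The spaces involving $z_u$ contain a kit for $(\gamma_a,\alpha_a,\eta_a)$. All the rest is a $\gamma_a$-space by Lemma 2.1, and goes to the remainder.
\smallskip

\emph{Step 4: the space $C_0(\gamma)$.} It is the orthogonal sum of $\langle e\rangle$, the four spaces $C(e)C_0(x_y)$ and $C(e)C_0(x'_y)$, the space $C(e)C_0(\kappa)$, and an $e$-space. Treat the last two by Step 2.

Apply the plain case to $z=e$, $z'=e\tau$, with $\pi$ negation and $V$ the odd functions. It splits $eC(\tau)\otimes L(\Lambda)$ into the lines $\langle e_a\rangle$. Apply it also to $z=(\gamma^+,e^-)$, $z'=(\gamma^-,e^+)$, with $V$ the complement of the functions of the two parities. The eigenvalues of $R$ on $V$ are $\pm\omega$, where $\omega^g=1$ and $\omega\neq\pm1$, so there is no fixed vector. This gives copy $a$ the space $C(\gamma_a)\ominus C(e_a)$ and an $e_a$-space.

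So each copy has received $C_0(\gamma_a)$ and an $e_a$-space. The multiples of these spaces by the seven non-trivial products of $\tau_1,\tau_2,\tau_3$ go to the remainder. A space $\varepsilon C_0(\gamma)$ in the old remainder is treated by multiplying this whole step by $\varepsilon$.
\smallskip

\emph{Step 5: the kits set aside.} Each is a $\gamma$-space, and we treat it by Step 2. To specify its summands, replace $\gamma$ by $\kappa$ in the definition of the kit. This gives a kit for $(\kappa,\alpha,\eta)$, which is flat. The old kit is the orthogonal sum of its multiples by $\chi$ and $\chi e$, where $\chi$ runs over a basis of signs of $C(x_0,x_0',x_1,x_1')$ containing $1$.

Let $U$ be the sum of $C_0(\kappa)$ and these $K_i$ smaller kits. Then Step 2 gives (1), and Step 1 gives (2).
\smallskip

All indices $a$ receive equal dimensions from each small part, reserve and link. So the dimensions are multiplied by $|T||\Lambda|/(2|\Lambda|)=8$. $\Box$
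\medskip

The copies do not use $L_0(T\times\Lambda)$, and there are no links between different copies. The next lemma repairs both defects.
\medskip

\textbf{Lemma 4.5}

Suppose $X$ carries a network of grade $i+1\leq J$ with bounds $(A,B)$, where $B\geq 1$. Assume that either

(a) it is the network of Lemma 4.3, and $p=2N+1$; or

(b) it has at least $2(p+1)$ sites.

\noindent Then $X\times T\times\Lambda$ carries a network of grade $i$ with bounds $(8A+23,\,9B)$, having at least $2(p+1)$ times as many sites.
\medskip

\textbf{Proof} : Start from the copies in Lemma 4.4, with all flows multiplied by $8$. The copies of balanced sites are balanced. For an old site $S$ we may create a new site, its \textbf{hub}, with the data $\kappa,\hat\kappa$ and any sign in $C_0(\kappa)$. We use four operations.

\begin{itemize}
\item \emph{Creation.} Move $UP_1C(e_1)$ from $S^1$ to the hub. One of its $16$ multiples of $U$ is $U$ itself, which supplies parts (a), (b) of Definition 4.1. The other $15$ form a remainder.
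\item \emph{Absorption of $P_a$.} For $a\neq1$, move $C_0(\kappa)P_aC(e_a)$ from $S^a$ to the hub, and adjoin $P_a$. The hub gains
$$P_aC(\kappa)\oplus e_aP_aC_0(\kappa),$$
which is a legitimate part of a remainder. The site $S^a$ loses $16(g_i-1)$ dimensions. For $a=1$, adjoin $P_1\ominus\langle1\rangle$ in the same way to the spaces received at creation.
\item \emph{Supply from $S^a$.} Move a $(\hat\gamma_a,\hat\kappa)$-space of dimension between $10n$ and $11n$ from the reserve of $S^a$ to the reserve of the hub.
\item \emph{Linking to $S^a$.} Turn such a space, of dimension between $4n$ and $5n$, into a link to the hub owned by $S^a$. This does not change the load of $S^a$.
\end{itemize}

Each copied reserve has dimension at least $80n$, so enough will remain after the operations below.

In case (a), create only the hub of the exceptional site $S$. Supply it from $S^1$, link it to every $S^a$, and let it absorb every $P_a$. The old load of $S$ is congruent to $Dn-1\equiv D-1\pmod{n-1}$. So for $a\neq1$, the site $S^a$ is balanced by putting the flow
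$$8(D-1)-16(g_i-1)$$
on its new link. This is a bounded non-negative multiple of $4$. Balance $S^1$ by a flow less than $4n$, and declare the hub exceptional. Since $p=O(h)$, the hub has inflow at most $5n$, and it gains only $O(h)$ dimensions by absorption.

In case (b), choose distinct old sites $S_a$ for $1\leq a\leq2(p+1)$, and create their hubs $H_a$. Let $H_a$ absorb $P_a$, and supply it from $S_a^a$. Link it to $S_a^1$ and $S_a^a$ (one link if $a=1$), and to $S_a^{a+1}$ unless $a$ is the last index.

For $a\neq1$, use the link from $S_a^1$ to restore the residue which the load of $S_a^1$ had before the creation. Now treat $a=1,2,\ldots$ in turn. In copy $a$, the only sites that can be unbalanced are $S_a^a$, the copy of the exceptional site, and (for $a>1$) the site $S_{a-1}^a$. Move the imbalances of the latter two to $S_a^a$, along paths in this copy. Move the total to $H_a$, and then to $S_a^{a+1}$ unless $a$ is the last index. Declare the last hub exceptional.

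In both cases the graph is connected, and all of $L_0(X\times T\times\Lambda)$ has been used. The inflow of a copied site has risen by at most $16n$. A hub owns no link, has inflow at most $12n$, and has a small part of dimension at most $8BMh^2+O(h)$. This gives the stated bounds. $\Box$
\medskip

\textbf{Lemma 4.6}

Suppose $X$ carries a network of grade $0$ with bounds $(A,B)$, where $g_0,K_0\geq5A+5$ and $M\geq8B\geq 8$. Suppose $4|X|\equiv1\pmod{n-1}$. If $|Z|=4$, then $L_0(X\times Z)$ is an orthogonal sum of tiles of order $Q$.
\medskip

\textbf{Proof} : First share out each link according to its flow. Whole summands go to the reserves of its ends. At most one summand has to be split. It is an $(e,e')$-space, where $e,e'$ belong to the two ends. So it can be divided between the two remainders in pieces of dimension $4$. Do this splitting at the receiving end as well as at the owner.

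We must check that the small parts stay small. Since $|\hat\gamma|^2$ is bounded, each link adds a bounded dimension to the small part at each end, and a site owns at most $A/4$ links. We assume, as we may in our application, that every site is incident with $O(h)$ links. (In Lemmas 4.3 and 4.5, the hub in case (a) has $O(h)$ links, and otherwise each round adds at most three links to a site.) Thus each small part now has dimension at most $n/32+O(h)$, and the dimension of each site equals its load.

Regard $Z$ as an elementary abelian group, with character group $\Delta=\{1,\delta_1,\delta_2,\delta_3\}$. Tensor each site with $L(Z)$, and adjoin $L_0(Z)$ to the exceptional one. Each resulting space has dimension $t(n-1)$ for an integer $t$ with $40\leq t\leq5A+5$. For the exceptional site this follows from the congruence on $|X|$, and $t\equiv1\pmod4$. For the other sites, $4$ divides $t$. We cut one such space into $t$ tiles.

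Give the range of $\gamma$ the structure of an elementary abelian group, with character group $\Gamma$ containing $e$. Fix a subgroup $\Gamma_0$ of order $4$ containing $e$. Choose $\Phi\subseteq\Gamma\setminus\{1\}$ of size $\lfloor t/4\rfloor$, containing $\Gamma_0\setminus\{1\}$ and at most one element of each other coset of $\Gamma_0$. Call the elements of $\Phi\Delta$ \textbf{colours}. At the exceptional site, let $\delta_1$ also be a colour. There are $t$ colours.

Give each colour $\beta$ the line $\langle\beta\rangle$ and a kit of its own. These contain parts (a) and (b) of Lemma 2.3. What is left of the kit is a $\beta$-space, whose dimension is congruent to $(Mh-1)(4g_0-2)\equiv2\pmod4$. The unused kits and the $e$-space in the remainder go to the colour $e$. They have dimensions divisible by $4$.

Next consider the rest of $C_0(\gamma)L(Z)$, and the spaces $\varepsilon C_0(\gamma)L(Z)$. Their natural bases split into sets $\varepsilon\{\chi_1,\ldots,\chi_l\}\Delta$, where $l\in\{3,4\}$ and the $\chi_j$ lie in one coset of $\Gamma_0$. Reading $j$ modulo $l$, pair $\varepsilon\chi_j\delta$ with $\varepsilon\chi_{j+1}\delta\delta_1$ for $\delta=1,\delta_2$. These two pairs span a $\beta$-space of dimension $4$ for the colour $\beta=\chi_j\chi_{j+1}\delta_1$. Give it to that colour.

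We now correct the residues modulo $4$. At the exceptional site, give $\langle\delta_2,\delta_3\rangle$ to $\delta_1$. For each $\chi\in\Phi$, take one summand of the reserve, and split it into spaces $\varepsilon C(\chi)L(Z)$. Give all but one of these to $\chi$. In the last one, pair $\varepsilon\delta$ with $\varepsilon\chi\,\omega(\delta)$ for $\delta\in\Delta$, where $\omega$ is an automorphism of $\Delta$ of order $3$. Since $\delta\mapsto\delta\,\omega(\delta)$ is a bijection, this gives one pair to each colour in $\chi\Delta$.

Each colour now falls short of dimension $n-1$ by a multiple of $4$ exceeding $3n/4$. These shortfalls add up to the dimension of the unused reserve. Meet them one after another. A summand which has to be shared by consecutive colours $\beta,\beta'$ is a $(\beta,\beta')$-space, so it can be divided in pieces of dimension $4$.

Each colour receives whole summands of total dimension greater than $n/2$. These form a $(\beta,\alpha)$-space, where $\alpha$ belongs to its kit. So they supply part (c) of Lemma 2.3, which has dimension $2M(M-1)h^2<n/2$. Everything else held by the colour is a $\beta$-space, and by counting dimensions it has $M^2h^2$ summands. Lemma 2.3 completes the proof. $\Box$
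\medskip

\textbf{Remark.} Lemma 4.6 is thus proved, and used, for networks in which each site is incident with $O(h)$ links. This includes every network obtained from Lemmas 4.3 and 4.5.

\section{\textbf{The main result}}

We need two theorems on the least prime in a reduced residue class modulo $l$.
\begin{flushleft}
(L) (Linnik \cite{Linnik}.) There is an absolute integer $c_0$ such that this prime is $O(l^{c_0})$.\\
(I) (Iwaniec \cite{Iwaniec}.) If all the prime factors of $l$ lie in a fixed finite set, then this prime is $O(l^{12/5+\epsilon})$ for every $\epsilon>0$.
\end{flushleft}

\textbf{Proof of Theorem 1.2} : We first choose the constants, in the following order. Put $J=3c_0+4$. Define $A_0=60$ and $A_{i+1}=8A_i+23$. Let $g_0=K_0$ be a power of $2$ which is at least $5A_J+5$. This determines $g_J,K_J$ and $B_0$. Let $M$ be a power of $2$ which is at least $8\cdot9^JB_0$. Take $\rho$ and $D$ from Lemma 4.3. Finally, choose $q_0\geq\max(2^{15},\,g_J+1,\,d)$ so that Lemma 3.2 holds for this $\rho$ and all $q\geq q_0$.

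For large $t$, (I) gives a prime $p\leq2^{2.45t}$ with
$$p\equiv1\pmod{2^t(q_0!)^{q_0}}.$$
Define $h$ by $p-1=4g_JMh$. Then $p=2N+1$, the integer $6d$ divides $Q$, and $h\to\infty$ with $t$.

Write $h=sq$, with $s$ a power of $2$ and $q$ odd. Let $q=\prod q_j$ be the factorization into powers of distinct primes. Every $q_j$ is at least $q_0$. Since $q\leq2^{1.45t}$ and $s\geq2^t/(4g_JM)$, for large $t$ we have
$$s\geq q^{2/3}\geq\prod_j2q_j^{3/5}.$$
So we may write $s=\prod s_j$, with each $s_j\geq q_j^{3/5}$ a power of $2$. By Lemma 3.2, $h$ is $\rho$-good.

Apply Lemma 4.3. Then apply Lemma 4.5 a total of $J-2$ times with the prime $p$, using case (a) the first time and case (b) afterwards. We obtain a network of grade $2$ with at least $(2p)^{J-2}$ sites, on a set of size
$$v_0=Dn\,(16(p+1))^{J-2}.$$

Every prime up to $q_0$ divides $Q$, so every prime factor of $n-1$ exceeds $q_0$. A common prime factor of $p+1=2(g_JQ+1)$ and $n-1=Q^2-1$ would divide $g_J^2-1$, which is therefore impossible. Thus $v_0$ is coprime to $n-1$.

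We may now choose units $a_1,a_2$ modulo $n-1$ such that
$$4\cdot16^2\,v_0\,a_1a_2\equiv1\pmod{n-1},$$
and such that $a_1-1$ and $a_2-1$ are also units. Indeed, this excludes at most three values of $a_1$ modulo each prime factor of $n-1$. The moduli $2N$ and $n-1$ are coprime, and their product is $O(h^3)$. So by (L), for large $t$ there are primes $p_1,p_2\leq h^{3c_0+1}$ with
$$p_j\equiv1\pmod{2N},\qquad p_j+1\equiv a_j\pmod{n-1}.$$

Since $2(p_j+1)\leq(2p)^{J-2}$, case (b) of Lemma 4.5 applies with $p_1$ and then with $p_2$. We obtain a network of grade $0$ with bounds $(A_J,9^JB_0)$. The hypotheses of Lemma 4.6 hold, and together with Lemma 2.2 it gives a design with parameters (\ref{par}) and
$$v=4\cdot16^J\,Dn\,(p+1)^{J-2}(p_1+1)(p_2+1).$$
Here $D$ is a power of $2$, and $p+1$, $p_1+1$, $p_2+1$ are all congruent to $2$ modulo $Q$. So no odd prime factor of $n$ divides $v/n$. $\Box$
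\medskip

\textbf{Remark.} The proof depends on the freedom in parts (b), (c) and (d) of Lemma 2.3. A parallel class of an affine resolvable design has no such freedom, since its blocks span $C(\gamma)$ for a single map $\gamma$ with $n$ values. Some values of $n$ are in fact impossible for affine resolvable designs. For instance, $n=6$ is excluded by \cite[Corollary 4.3]{Bagchi}.
\medskip

\textbf{Question :} Is there a design with parameters (\ref{par}), for some $m$, whenever $Q\geq4$ is a Hadamard order? In particular, is some $K_{m\times144}$ the block graph of a quasi-symmetric 2-design?

\begin{thebibliography}{99}
\bibitem{Bagchi} B. Bagchi, Parametric restrictions on quasi-symmetric designs, arXiv:2102.05576 (2021).
\bibitem{Craigen} R. Craigen, Signed groups, sequences, and the asymptotic existence of Hadamard matrices, J. Combin. Theory Ser. A 71 (1995), 241--254.
\bibitem{Hughes} D. R. Hughes and F. C. Piper, On resolutions and Bose's theorem, Geom. Dedicata 5 (1976), 129--133.
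\bibitem{Iwaniec} H. Iwaniec, On zeros of Dirichlet's $L$ series, Invent. Math. 23 (1974), 97--104.
\bibitem{JK} D. Jungnickel and H. Kharaghani, Balanced generalized weighing matrices and their applications, Le Matematiche 59 (2004), 225--261.
\bibitem{Khar} H. Kharaghani, New class of weighing matrices, Ars Combin. 19 (1985), 69--72.
\bibitem{LN} R. Lidl and H. Niederreiter, Finite Fields, 2nd edition, Cambridge University Press, 1997.
\bibitem{Linnik} Yu. V. Linnik, On the least prime in an arithmetic progression I, II, Mat. Sbornik 15 (1944), 139--178, 347--368.
\bibitem{Paley} R. E. A. C. Paley, On orthogonal matrices, J. Math. Phys. 12 (1933), 311--320.
\bibitem{Survey} S. S. Shrikhande, Affine resolvable balanced incomplete block designs: a survey, Aequationes Math. 14 (1976), 251--269.
\bibitem{SR} S. S. Shrikhande and D. Raghavarao, A method of construction of incomplete block designs, Sankhy\=a Ser. A 25 (1963), 399--402.
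\bibitem{Turyn} R. J. Turyn, Hadamard matrices, Baumert-Hall units, four-symbol sequences, pulse compression, and surface wave encodings, J. Combin. Theory Ser. A 16 (1974), 313--333.
\bibitem{Wallis} W. D. Wallis, Construction of strongly regular graphs using affine designs, Bull. Austral. Math. Soc. 4 (1971), 41--49.
\bibitem{Wilson} R. M. Wilson, Cyclotomy and difference families in elementary abelian groups, J. Number Theory 4 (1972), 17--47.
\end{thebibliography}

\end{document}
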